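# The stable steady states of the one-dimensional Gierer–Meinhardt system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For small activator diffusivity, the Gierer–Meinhardt system has asymmetric steady states made of small and large spikes in any order. Since the computations of Ward and Wei (2002) they have been believed to be always unstable. We prove this for interior spikes, for every number and ordering of the spikes, and we count the unstable eigenvalues. If boundary spikes are allowed, exactly one asymmetric family escapes, and it contains stable states. For all but countably many domain lengths we classify the limits of all stable steady states, with no assumption on their shape. The proof adapts a two-cluster Morse index count that Angulo Pava and Muñoz developed for the nonlinear Schrödinger equation on star graphs.

## 1. Introduction and results

On $\Omega=[0,L]$, with Neumann boundary conditions, consider
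$$A_t=\varepsilon^2A''-A+A^pH^{-q},\qquad \tau H_t=H''-H+\kappa\varepsilon^{-1}A^rH^{-s}.\tag{1}$$
We fix $L>0$, $\tau\ge0$, $p,r>1$, $q>0$ and $s\ge0$, and let $\varepsilon\to0$. Put $\gamma=q/(p-1)$. We make the standard assumption $\sigma:=\gamma r-s>1$.

Let $w$ be the positive even decaying solution of $w''-w+w^p=0$, and take $\kappa=2/\int_{\mathbb R}w^r$. Other values of $\kappa$ and of the inhibitor diffusivity are removed by scaling.

For a positive steady state $(A,H)$ put
$$\mathcal L=\varepsilon^2\partial^2-1+pA^{p-1}H^{-q},\qquad u=qA^pH^{-q-1},\qquad v=\kappa rA^{r-1}H^{-s},$$
$$V=\kappa s\varepsilon^{-1}A^rH^{-s-1},\qquad P_\lambda=-\partial^2+1+\tau\lambda+V.$$
The linearized eigenvalue problem, with Neumann conditions, is
$$T(\lambda)(\phi,\psi):=\big((\mathcal L-\lambda)\phi-u\psi,\ P_\lambda\psi-\varepsilon^{-1}v\phi\big)=0.\tag{2}$$
The state is *unstable* if some eigenvalue has $\operatorname{Re}\lambda>0$, and *stable* if all have $\operatorname{Re}\lambda<0$. Eigenvalues are counted with algebraic multiplicity.

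### Patterns

Let
$$F(\ell)=\frac{\log\tanh\ell}{\sigma-1}-\log\cosh\ell,\qquad F'(\ell)=\frac{\coth\ell-\sigma\tanh\ell}{\sigma-1}.$$
This function is strictly concave, with its maximum at $\ell_*=\operatorname{artanh}\sigma^{-1/2}$.

A *pattern* is a partition of $\Omega$ into $N$ consecutive cells of lengths $e_j\ell_j$, with $e_j\in\{1,2\}$, such that
$$F(\ell_1)=\dots=F(\ell_N)=:\log b .$$
If $e_j=2$, the cell has a spike at its midpoint $x_j$. The value $e_j=1$ is allowed only for an end cell, whose spike $x_j$ is then an endpoint of $\Omega$. On cell $j$ the profile of the pattern is $h=b\cosh(\ell_j-|x-x_j|)$. We write $\xi_j=h(x_j)$ and $t_j=\tanh\ell_j$, so that $t_j=\xi_j^{\sigma-1}$.

A pattern is *symmetric* if all $\ell_j$ equal one value $\ell$. Otherwise it is *asymmetric*, and the $\ell_j$ take two values $\ell_-<\ell_*<\ell_+$, which correspond to small and large spikes.

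### What was known

- Takagi [13] constructed symmetric spike solutions. Iron, Ward and Wei [7] found their stability threshold $\ell=\ell_*$, and Wei and Winter [16] made it rigorous.
- Asymmetric patterns were constructed by Ward and Wei [14], by Doelman, Kaper and van der Ploeg [3], and in [16]. The last paper also proves that separated spikes have at most two types, and reduces stability, under nondegeneracy hypotheses, to the spectra of two matrices.
- Ward and Wei [14] found that asymmetric patterns can be stable with respect to the eigenvalues of order one. In every example they considered, there was an unstable eigenvalue of order $\varepsilon^2$.
- Iron and Rumsey [6] confirmed this instability near the bifurcation from the symmetric branch.
- Gomez and Wei [5] studied two-spike patterns with boundary spikes in a model with boundary flux.

The instability of all asymmetric patterns is often quoted as a fact, for example in [10]. I know of no general proof, and of no classification of the stable steady states without an ansatz.

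### New results

A *spike sequence* is a sequence of positive steady states with $\varepsilon\to0$, together with points $x_1^\varepsilon<\dots<x_N^\varepsilon$, such that $x_j^\varepsilon\to x_j$, $H(x_j^\varepsilon)\to\xi_j>0$ and
$$\Big\|A-\sum_j\xi_j^\gamma\, w\big((\cdot-x_j^\varepsilon)/\varepsilon\big)\Big\|_\infty\to0 .$$
We require that $(x_{j+1}^\varepsilon-x_j^\varepsilon)/\varepsilon\to\infty$, and that for each $j$ either $x_j^\varepsilon\equiv x_j\in\partial\Omega$ or $\operatorname{dist}(x_j^\varepsilon,\partial\Omega)/\varepsilon\to\infty$.

Spike $j$ is *sliding* if $x_j\in\partial\Omega$ but $x_j^\varepsilon\notin\partial\Omega$. The sequence is *separated* if the $x_j$ are distinct and no spike is sliding.

For an asymmetric pattern, let $n$ be the number of small spikes and let $E_\pm$ be the sum of the $e_j$ with $\ell_j=\ell_\pm$. Put
$$\Delta=E_+F'(\ell_-)+E_-F'(\ell_+).$$
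The *index* of a pattern is
$$k=\begin{cases}N-1&\text{symmetric, }\ell<\ell_*,\\ 0&\text{symmetric, }\ell\ge\ell_*,\\ n&\text{asymmetric, }\Delta>0,\\ n-1&\text{asymmetric, }\Delta\le0.\end{cases}$$
It does not depend on the ordering of the spikes.

A pattern is *degenerate* if it is symmetric with $N\ge2$ and $\ell=\ell_*$, or asymmetric with $\Delta=0$. It is *exceptional* if it consists of one large boundary spike and one small interior spike, and $F'(\ell_-)+2F'(\ell_+)\le0$. Below, $B(0)$ is an explicit tridiagonal matrix defined in §2.

**Theorem 1.** *Along a separated spike sequence, $H$ converges to the profile of a pattern. For small $\varepsilon$, problem (2) has at least $k$ eigenvalues with positive real part. Every asymmetric pattern that is not exceptional has $k\ge1$. In particular, every asymmetric pattern of interior spikes is unstable, for every $\tau\ge0$.*

*If $B(0)$ is nonsingular with $m$ positive eigenvalues, the eigenvalues tending to $0$ are $\varepsilon^2(\Lambda_i+o(1))$ with $\Lambda_i$ real. Exactly $k-m$ of the $\Lambda_i$ are positive.*

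**Theorem 2.** *There is a countable set $\mathcal E$, depending only on $\sigma$, with the following property. Let $L\notin\mathcal E$, and take any sequence of positive steady states with $\varepsilon\to0$, none of them unstable. Then a subsequence is a separated spike sequence, and its pattern is*

1. *a single spike, or*
2. *symmetric with $\ell\ge\ell_*$, or*
3. *exceptional.*

*For $L\in\mathcal E$, the only further possibility is a spike sequence with a sliding spike.*

**Theorem 3.** *Every nondegenerate pattern is the limit of a separated spike sequence.*

*Suppose in addition that $r\ge(p-1)/2$ and that $B(0)$ is nonsingular; the latter is automatic if $k=0$ or $L\notin\mathcal E$. Then along any such sequence, for small $\tau\ge0$ and small $\varepsilon$, exactly $k$ eigenvalues lie in $\operatorname{Re}\lambda\ge0$. In particular, every nondegenerate pattern listed in Theorem 2 is a limit of stable steady states.*

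Nondegenerate exceptional patterns exist for every $\sigma$, because $F'(\ell_-)/F'(\ell_+)\to-1$ as $\ell_\pm\to\ell_*$.

For the classical exponents $(p,q,r,s)=(2,1,2,0)$, put $t_\pm=\tanh\ell_\pm$. Then $t_-^2+t_+^2=1$, and the strict exceptional inequality is $t_+<2t_-$. Since $L=2\ell_-+\ell_+$, stable asymmetric steady states exist for small $\tau$ and $\varepsilon$ whenever
$$5\log\tfrac{1+\sqrt5}{2}<L<3\log(1+\sqrt2).$$

### Method

Angulo Pava and Muñoz [1] study standing waves on a star graph, where a matching condition forces the edges into two clusters. They split the linearization into two zero-sum blocks and a mean block. The last undecided sign is that of the derivative of the function governing existence. Their matching function is our $e^{2F}$, with Schrödinger exponent $(\sigma+1)/(\sigma-1)$.

Spikes on an interval have no permutation symmetry, and (2) is not self-adjoint. We reduce (2) to a nearly symmetric matrix, and show that a Schur complement turns the chain of spikes into a star. The splitting of [1] then applies. Here too the last sign is that of a derivative: $\Delta$ has the sign of $-\frac{d}{db}(E_-\ell_-+E_+\ell_+)$.

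## 2. The limit matrix

The operator $\mathcal L_0=\partial^2-1+pw^{p-1}$ on $\mathbb R$ has a simple eigenvalue $\nu>0$ with a positive even eigenfunction. Its kernel is spanned by $w'$. The rest of its spectrum lies in $(-\infty,-2\delta]$ for some $\delta\in(0,\frac12)$, which we choose with $\tau\delta<1$.

Let $U=\{\operatorname{Re}\lambda>-\delta\}\setminus\{\nu\}$. For $\lambda\in U$, let $\Phi_\lambda$ be the even decaying solution of $(\mathcal L_0-\lambda)\Phi_\lambda=w^p$. Put
$$G(\lambda)=(p-1)\frac{\int w^{r-1}\Phi_\lambda}{\int w^r},\qquad \theta(\lambda)=(\sigma+s)G(\lambda)-s.$$
Since $\mathcal L_0w=(p-1)w^p$, we have $\theta(0)=\sigma$. The function $G$ has a simple pole at $\nu$, and $G\to+\infty$ as $\lambda\uparrow\nu$.

Fix a pattern and let $J=\{j:e_j=2\}$. Write $[f]_j$ for the jump of $f$ at $x_j$, with $f=0$ outside $\Omega$. Write $\langle f\rangle_j$ for the mean of its one-sided limits.

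Given $(\eta,\zeta)\in\mathbb C^N\times\mathbb C^J$, set $\zeta_j=0$ for $j\notin J$. Let $\Psi$ solve
$$\Psi''=(1+\tau\lambda)\Psi\ \text{ off the }x_j,\qquad \Psi(x_j\pm)=\eta_j\pm\zeta_j,\tag{3}$$
with $\Psi'=0$ at an endpoint that has no spike. Define
$$Q(\lambda)(\eta,\zeta)=\Big(\big(-[\Psi']_j-e_jt_j\theta(\lambda)\eta_j\big)_{j\le N},\ \big(-2\langle\Psi'\rangle_j-2\zeta_j/t_j\big)_{j\in J}\Big).$$
Integration by parts shows that $Q(\lambda)$ is the symmetric matrix of the form
$$\int_{\Omega\setminus\{x_j\}}\big(\Psi'^2+(1+\tau\lambda)\Psi^2\big)-\theta(\lambda)\sum_je_jt_j\eta_j^2-2\sum_{j\in J}\zeta_j^2/t_j .$$
Let $B(\lambda)$ be its $\eta\eta$ block. We write $n_+$ for the number of positive eigenvalues.

**Lemma 4.** *If $F(\ell_-)=F(\ell_+)$ and $\ell_-<\ell_+$, then $F'(\ell_-)+F'(\ell_+)>0$. An asymmetric pattern has $k=0$ if and only if it is exceptional.*

*Proof.* The functions $\coth$ and $-\tanh$ are strictly convex on $(0,\infty)$, and hence so is $F'$. Therefore
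$$0=\int_{\ell_-}^{\ell_+}F'<\tfrac12(\ell_+-\ell_-)\big(F'(\ell_-)+F'(\ell_+)\big).$$
It follows that $\Delta>0$ whenever $E_+\ge E_-$. Now $k=0$ means that $n=1$ and $\Delta\le0$. This forces $E_-=2$ and $E_+=1$. ∎

**Lemma 5.**

(a) *$n_+(Q(0))=k$, and $Q(0)$ is singular exactly when the pattern is degenerate.*

(b) *$\dim\ker B(0)\le1$.*

(c) *If $k\ge1$, no nonzero vector $(\eta,0)$ lies in $\ker Q(0)$.*

*Proof.* Put $\eta_j=\alpha_j\cosh\ell_j$ and $\zeta_j=\beta_j\cosh\ell_j$. The gap $(x_j,x_{j+1})$ has length $d=\ell_j+\ell_{j+1}$. If $\Psi$ has end values $a,a'$ on it, then
$$\int(\Psi'^2+\Psi^2)=(a^2+a'^2)\coth d-\frac{2aa'}{\sinh d}=t_ja^2+t_{j+1}a'^2+\frac{(a/\cosh\ell_j-a'/\cosh\ell_{j+1})^2}{t_j+t_{j+1}}.$$
A gap between $x_j$ and an endpoint with no spike contributes $t_ja^2$. Summing over the gaps, the form of $Q(0)$ is
$$\sum_{j<N}\frac{(\alpha_j+\beta_j-\alpha_{j+1}+\beta_{j+1})^2}{t_j+t_{j+1}}-\sum_j\frac{(\sigma-1)e_jt_j}{1-t_j^2}\alpha_j^2-\sum_{j\in J}\frac{2\beta_j^2}{t_j}.\tag{4}$$
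Setting $\beta=0$ shows that $B(0)$ is tridiagonal with nonzero off-diagonal entries. This gives (b).

Write (4) as $S^TW^{-1}S-\Gamma$. Here $S$ lists the $N-1$ linear forms in the first sum, $W=\operatorname{diag}(t_j+t_{j+1})$, and $\Gamma$ is positive and diagonal. This matrix has the same positive index and nullity as $S\Gamma^{-1}S^T-W$. Indeed, in both cases these numbers count the singular values of $W^{-1/2}S\Gamma^{-1/2}$ that exceed $1$ and that equal $1$.

For $f\in\mathbb R^{N-1}$, put $f_0=f_N=0$ and $g_j=f_j-f_{j-1}$. Then
$$\begin{aligned}f^T(S\Gamma^{-1}S^T-W)f&=\sum_j\frac{(1-t_j^2)g_j^2}{(\sigma-1)e_jt_j}+\sum_{j\in J}\frac{t_j}2(f_j+f_{j-1})^2-\sum_jt_j(f_j^2+f_{j-1}^2)\\&=\sum_j\frac{F'(\ell_j)}{e_j}\,g_j^2 .\end{aligned}\tag{5}$$
The vector $g$ ranges over the hyperplane $\sum g_j=0$, so the ordering of the cells has disappeared.

For symmetric patterns, (a) is now immediate. For asymmetric patterns, split the hyperplane into three parts, which are orthogonal for the form (5):

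- The zero-sum vectors supported on the small cells. This space has dimension $n-1$, and (5) is positive definite on it.
- The zero-sum vectors supported on the large cells, on which (5) is negative definite.
- The line through the vector with $g_j=e_j/E_-$ on small cells and $g_j=-e_j/E_+$ on large cells. At this vector (5) equals $\Delta/(E_-E_+)$.

This proves (a).

For (c), let $(\alpha,0)\ne0$ be in the kernel and put $f=W^{-1}S(\alpha,0)$. Then $S^Tf=\Gamma(\alpha,0)$. Thus $f$ is a nonzero kernel vector of (5), and $f_j+f_{j-1}=0$ for $j\in J$. It follows that $f_1\neq0$, $e_1=1$ and $g_1/e_1=-g_2/e_2=f_1$.

The first kernel equation of (5) now reads $F'(\ell_1)+F'(\ell_2)=0$. By Lemma 4, $\ell_1=\ell_2=\ell_*$. Then every $\ell_j$ equals $\ell_*$, and $k=0$. ∎

## 3. Spike sequences

The Neumann Green function $\mathcal G$ of $1-\partial^2$ satisfies $|\mathcal G_x|\le\mathcal G$. Hence every positive steady state has
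$$|H'|\le H.\tag{6}$$
Along a spike sequence, $H$ is therefore bounded above and below. Comparison on the set where $A^{p-1}H^{-q}\le3/4$ gives
$$A+\varepsilon|A'|+\varepsilon^2|A''|\le C\sum_je^{-|x-x_j^\varepsilon|/(2\varepsilon)}.\tag{7}$$
Also $A(x_j^\varepsilon+\varepsilon z)\to\xi_j^\gamma w(z)$ in $C^2_{\rm loc}$.

In the rest of this section the $x_j$ are distinct. Let $\chi_j$ be fixed cutoffs with small disjoint supports, equal to $1$ near $x_j$. Put $Z_j=\varepsilon\chi_jA'$. We write "e.s." for terms that are $O(e^{-c/\varepsilon})$.

We use the following **parity rule** at an interior point $x_j$. Suppose that $f_\varepsilon\to f$ with bounded Lipschitz norms, and that near $x_j$
$$f_\varepsilon''=O(1)+\varepsilon^{-1}\omega_\varepsilon\big((x-x_j^\varepsilon)/\varepsilon\big)+d_\varepsilon\delta_{x_j^\varepsilon}.$$
Suppose also that $d_\varepsilon$ converges and that $\omega_\varepsilon$ converges in $L^1$ to an even function. Then
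$$f_\varepsilon'(x_j^\varepsilon+\varepsilon z)\to\langle f'\rangle_j+\text{an odd function of }z.$$
This follows by integration, since $f_\varepsilon'(x_j^\varepsilon+a)+f_\varepsilon'(x_j^\varepsilon-a)$ varies by $O(a_0)+o(1)$ over $0<a<a_0$.

The next lemma is due to [14, 16] for interior spikes.

**Lemma 6.** *If no spike is sliding, $H$ converges uniformly to the profile $h$ of a pattern. With sliding spikes the same description holds, except that a sliding spike has $e_j=1$, $t_j=2\xi_j^{\sigma-1}$ and $F(\ell_j)=\log b+\frac{\log2}{\sigma-1}$.*

*Proof.* By (7), $H\to h$, where $-h''+h$ is a sum of point masses. The mass at $x_j$ is $\xi_j^\sigma$ if $x_j^\varepsilon\in\partial\Omega$, and $2\xi_j^\sigma$ otherwise.

The function $I=\frac12\varepsilon^2A'^2-\frac12A^2+\frac{1}{p+1}A^{p+1}H^{-q}$ satisfies
$$I'=-\tfrac q{p+1}A^{p+1}H^{-q-1}H'.\tag{8}$$
For interior $x_j$, this shows that $\int\chi_jA^{p+1}H^{-q-1}H'$ is e.s. Dividing by $\varepsilon$ and using the parity rule gives $\langle h'\rangle_j=0$. Hence $h^2-h'^2$ takes the same constant value on all gaps.

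On the closure of each gap, $h$ is strictly convex and $h'$ has exactly one zero. So the constant is $b^2$, where $b=\min h$. Cutting $\Omega$ at these zeros gives the cells, and the masses give the values of $t_j$. ∎

Let $\tilde J$ be the set of $j$ with $x_j^\varepsilon\notin\partial\Omega$. For a separated sequence, $\tilde J=J$.

**Lemma 7.** *Let $\lambda$ lie in a compact subset of $U$, let $\varepsilon$ be small, and let $f\in C(\Omega)$. The Neumann problem*
$$(\mathcal L-\lambda)\phi=f+\sum_{j\in\tilde J}c_jZ_j,\qquad\int\phi Z_j=0\quad(j\in\tilde J)$$
*has a unique solution $(\phi,c)$, and $\|\phi\|_\infty+|c|\le C\|f\|_\infty$.*

*Proof.* The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that $\|\phi\|_\infty+|c|=1$ and $f\to0$. Pass to a subsequence along which $\lambda$ and $c$ converge.

For $j\in\tilde J$, the rescaled functions $\phi(x_j^\varepsilon+\varepsilon\,\cdot)$ subconverge to a bounded solution of $(\mathcal L_0-\lambda)\Phi=c_j\xi_j^\gamma w'$ with $\int\Phi w'=0$. It decays exponentially, because $\operatorname{Re}\lambda>-1$. Testing with $w'$ gives $c_j=0$, and then $\Phi=0$. For $j\notin\tilde J$, the limit extends to an even solution of the homogeneous equation, so it also vanishes.

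Hence $A^{p-1}\phi\to0$ uniformly. Since $(1+\lambda-\varepsilon^2\partial^2)^{-1}$ is uniformly bounded on $C(\Omega)$, we get $\phi\to0$. This is a contradiction. ∎

## 4. Reduction, and proof of Theorem 1

Let $\Pi$ be the diagonal matrix that vanishes on $\eta$ and multiplies $\zeta_j$ by $1/(\gamma t_j)$.

**Proposition 8.** *Along a separated spike sequence there are analytic matrices $M_\varepsilon(\lambda)$, real for real $\lambda$, with $M_\varepsilon\to Q$ locally uniformly on $U$. On each compact subset of $U$, for small $\varepsilon$, the eigenvalues of (2) are the zeros, with multiplicity, of*
$$\mathcal D_\varepsilon(\lambda)=\det\big(M_\varepsilon(\lambda)-\varepsilon^{-2}\lambda\Pi\big).$$

*Proof.* **Step 1: an auxiliary problem.** The pair $(A',H')$ solves the differential equations in (2) with $\lambda=0$. So, for $j\in J$, the pair $Y_j=\chi_j(A',H')$ satisfies
$$T(\lambda)Y_j=(\rho_j-\varepsilon^{-1}\lambda Z_j,\ \mu_j),\qquad \mu_j=-\chi_j''H'-2\chi_j'H''+\tau\lambda\chi_jH'.$$
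Here $\rho_j$ is e.s. and $\mu_j$ is bounded.

Given $(\eta,y)\in\mathbb C^N\times\mathbb C^J$, we seek $(\phi,\psi,c,d)$ such that
$$\begin{aligned}(\mathcal L-\lambda)\phi-u\psi&=\sum_J(y_j\rho_j+c_jZ_j),&\int\phi Z_j&=0,\\ P_\lambda\psi-\varepsilon^{-1}v\phi&=\sum_Jy_j\mu_j+\sum_{j\le N}d_j\delta_{x_j^\varepsilon},\qquad&\psi(x_j^\varepsilon)&=\eta_j.\end{aligned}\tag{9}$$
The function $\phi$ satisfies the Neumann condition, and the second equation is tested against $H^1(\Omega)$.

Lemma 7 gives $\|\phi\|_\infty+|c|\le C(\|\psi\|_\infty+|y|)$. Consider the Green function of $-\partial^2+1+\tau\lambda$ with Dirichlet conditions at the points $x_j^\varepsilon$. It is bounded by $C$ times the distance of the source from these points. By (7), the integral of this distance against $\varepsilon^{-1}v+V$ is $O(\varepsilon)$. Therefore
$$\|\psi\|_\infty\le C(|\eta|+|y|)+C\varepsilon\|\psi\|_\infty .$$
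So the index-zero problem (9) is invertible, analytically in $\lambda$. Moreover $\|\phi\|_\infty$, $\|\psi\|_{\rm Lip}$, $|c|$ and $|d|$ are $O(|\eta|+|y|)$.

Every pair of functions can be written uniquely as $(\phi,\psi)-\sum y_jY_j$ with $\int\phi Z_j=0$. For a solution of (9),
$$T(\lambda)\Big((\phi,\psi)-\sum y_jY_j\Big)=\Big(\sum(c_j+\varepsilon^{-1}\lambda y_j)Z_j,\ \sum d_j\delta_{x_j^\varepsilon}\Big).$$
Thus (9) is a well-posed Grushin problem for $T(\lambda)$. By the Schur complement formula [12], the eigenvalues are the zeros, with multiplicity, of the determinant of $(\eta,y)\mapsto(d,\,c+\varepsilon^{-1}\lambda y)$.

Put $\zeta_j=\xi_jt_jy_j$ and
$$M_\varepsilon(\lambda)(\eta,\zeta)=\Big(d,\ \big(-\xi_jc_j/(\gamma\varepsilon)\big)_{j\in J}\Big).$$
The determinant above is then a nonzero constant times $\mathcal D_\varepsilon$.

**Step 2: the limit of $d$.** Pass to a subsequence along which $\lambda$ and $d$ converge and $\psi\to\psi_0$ uniformly. As in Lemma 7,
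$$\phi(x_j^\varepsilon+\varepsilon z)\to q\,\xi_j^{\gamma-1}\eta_j\Phi_\lambda(z),$$
which is even. So $\varepsilon^{-1}v\phi-V\psi$ concentrates at $x_j$ with an even profile. Its mass tends to $e_jt_j\theta(\lambda)\eta_j$.

Put $\Psi=\psi_0-\sum_Jy_j\chi_jh'$. Off the spikes $h''=h$, so $\mu_j\to(-\partial^2+1+\tau\lambda)(\chi_jh')$ there. Also $h'(x_j\pm)=\mp\xi_jt_j$. Hence $\Psi$ solves (3), and
$$[\psi_0']_j=[\Psi']_j,\qquad \langle\psi_0'\rangle_j=\langle\Psi'\rangle_j+\zeta_j/t_j\quad(j\in J\text{ in the second formula}).$$
It follows that $d_j\to-[\Psi']_j-e_jt_j\theta(\lambda)\eta_j$.

**Step 3: the limit of $c_j/\varepsilon$.** Test the first equation of (9) with $\chi_jA'$. Use the orthogonality condition and the identity $\mathcal L(\chi_jA')=\chi_juH'+\rho_j$. After an integration by parts,
$$c_j\,\varepsilon\!\int\chi_j^2A'^2=\int\chi_juH'\phi+\frac q{p+1}\int\chi_jA^{p+1}(H^{-q-1}\psi)'+\text{e.s.}$$
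Divide by $\varepsilon$ and rescale. By the parity rule, $H'$ tends to an odd function, and $\psi'$ tends to $\langle\psi_0'\rangle_j$ plus an odd function. All other factors have even limits. Since $\int w'^2=\frac{p-1}{2(p+1)}\int w^{p+1}$, we obtain
$$c_j/\varepsilon\to2\gamma\,\xi_j^{-1}\langle\psi_0'\rangle_j .$$
Thus $M_\varepsilon\to Q$. The convergence is locally uniform, because $\lambda$ was allowed to vary along the sequence. ∎

Two limits follow. Locally uniformly in $\Lambda\in\mathbb C$,
$$\mathcal D_\varepsilon(\varepsilon^2\Lambda)\to\det(Q(0)-\Lambda\Pi).\tag{10}$$
If $\lambda$ stays in a compact subset of $U$ and $|\lambda|/\varepsilon^2\to\infty$, then
$$(\varepsilon^2/\lambda)^{|J|}\,\mathcal D_\varepsilon(\lambda)=\det B(\lambda)\prod_{j\in J}\frac{-1}{\gamma t_j}+o(1).\tag{11}$$

**Proof of Theorem 1.** By Lemmas 4 and 6, only the eigenvalue counts remain. For the lower bound we may assume $k\ge1$. Put $m=n_+(B(0))$.

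The polynomial $\det(Q(0)-\Lambda\Pi)$ is not identically zero. Indeed, if $(Q(0)-i\Pi)X=0$, taking the imaginary part of $X^*(Q(0)-i\Pi)X$ gives $\Pi X=0$. Then $X=0$ by Lemma 5(c).

Choose $0<\Lambda'<\Lambda''$ and $0<\lambda'<\lambda''<\nu$ so that the following four matrices are nonsingular and have the stated properties:

- $n_+(Q(0)-\Lambda'\Pi)\ge k$. This holds for small $\Lambda'$ by Lemma 5(a).
- $k_1:=n_+(Q(0)-\Lambda''\Pi)\le m+1$. For large $\Lambda''$, the form is negative definite on the vectors whose $\eta$ lies in the negative subspace of $B(0)$. By Lemma 5(b), these have codimension at most $m+1$.
- $k_2:=n_+(B(\lambda'))\ge m$. This holds for small $\lambda'$.
- $B(\lambda'')$ is negative definite. This holds near $\nu$, where $\theta\to+\infty$.

For an analytic family of symmetric matrices, the determinant vanishes to order at least the dimension of the kernel. So the limit in (10) has at least $k-k_1$ zeros in $(\Lambda',\Lambda'')$, and $\det B$ has at least $k_2$ zeros in $(\lambda',\lambda'')$. By Hurwitz's theorem, (2) has at least $k-k_1+k_2$ eigenvalues with positive real part.

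This suffices unless $k_1=k_2+1$. In that case, (10) and (11) give
$$\operatorname{sgn}\mathcal D_\varepsilon(\varepsilon^2\Lambda'')=(-1)^{N+|J|-k_1},\qquad \operatorname{sgn}\mathcal D_\varepsilon(\lambda')=(-1)^{N+|J|-k_2}.$$
These signs differ, so there is a further eigenvalue in $(\varepsilon^2\Lambda'',\lambda')$.

Finally, let $B(0)$ be nonsingular, with $k$ arbitrary. By (11), the eigenvalues tending to $0$ are $O(\varepsilon^2)$. By (10), they are $\varepsilon^2(\Lambda_i+o(1))$. The $\Lambda_i$ are the eigenvalues of the Schur complement of $B(0)$ in $Q(0)$, relative to the positive matrix $\operatorname{diag}(1/(\gamma t_j))$. This complement is real symmetric and has $k-m$ positive eigenvalues. ∎

## 5. Proof of Theorem 2

We exclude, in turn, colliding spikes, sliding spikes and an unbounded number of spikes.

### 5.1. Colliding spikes

**Lemma 9.** *Along any spike sequence, the eigenvalues with $\operatorname{Re}\lambda\ge0$ are bounded, uniformly in $\tau$. If the $x_j$ take $N'$ distinct values, then each sufficiently small disc about $\nu$ contains exactly $N-N'$ eigenvalues for small $\varepsilon$.*

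*Proof.* For $\operatorname{Re}\lambda\ge0$, the real part of the form of $P_\lambda$ dominates $\|\psi\|_{H^1}^2$. So its Green function $\mathcal G_\varepsilon(\lambda;x,x')$ is uniformly bounded.

Eliminating $\psi$ from (2) gives $(\mathcal L-\lambda-\mathcal K(\lambda))\phi=0$ on $L^2(dx/\varepsilon)$, where $\mathcal K$ has kernel $u(x)\mathcal G_\varepsilon(\lambda;x,x')v(x')$. By (7), $\mathcal K$ is uniformly bounded. Since $\mathcal L$ is self-adjoint and uniformly bounded above, the first claim follows.

The operator $\mathcal L$ has exactly $N$ eigenvalues above $\nu/2$, and they tend to $\nu$. Indeed, cut-off copies of the top eigenfunction of $\mathcal L_0$ give at least $N$. Conversely, the corresponding eigenfunctions of $\mathcal L$ decay exponentially away from the spikes, and near each spike they subconverge to a multiple of that function. Orthogonality then allows at most $N$.

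Let $\bar x_1,\dots,\bar x_{N'}$ be the distinct limits. Let $u_i,v_i$ be the restrictions of $u,v$ to small disjoint neighbourhoods of the $\bar x_i$. Since $V$ converges weakly to a nonnegative measure, $\mathcal G_\varepsilon$ converges uniformly in $(x,x')$ and locally uniformly in $\lambda$. Let $\mathbf G(\lambda)$ be the matrix of limiting values at the points $(\bar x_i,\bar x_{i'})$. It is positive definite at $\lambda=\nu$.

On a small circle about $\nu$, we have $\|\mathcal K-\mathcal K^0\|\to0$, where
$$\mathcal K^0\phi=\sum_{i,i'}u_i\,\mathbf G_{ii'}(\lambda)\,\varepsilon^{-1}\!\int v_{i'}\phi .$$
On the same circle,
$$\varepsilon^{-1}\int v_{i'}(\mathcal L-\lambda)^{-1}u_i\to\delta_{ii'}m_iG(\lambda)$$
with constants $m_i>0$. Hence
$$\det\big(1-(\mathcal L-\lambda)^{-1}\mathcal K^0\big)\to\det\big(1-G(\lambda)\,\mathbf G(\lambda)\operatorname{diag}(m_i)\big).$$
The limit has a pole of order exactly $N'$ at $\nu$, and no zero in the closed disc if the disc is small.

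So $\mathcal L-\lambda-\mathcal K^0$ has a uniformly bounded inverse on the circle, and it has $N-N'$ characteristic values inside. The operator Rouché theorem of Gohberg and Sigal [4] gives the same count with $\mathcal K$ in place of $\mathcal K^0$. ∎

### 5.2. Sliding spikes

Formula (4) with $\beta=0$ also defines $B(0)$ for the sliding configurations of Lemma 6. Let $\mathcal E$ be the set of $L$ for which some pattern or sliding configuration has $\det B(0)=0$.

**Lemma 10.** *The set $\mathcal E$ is countable.*

*Proof.* Fix $N$, the types of the end cells, and the choice of the small or large root in each cell. There are countably many such choices. The $\ell_j$ are then functions of $b\in(0,b_{\max}]$, analytic in the interior. It suffices to show that $\det B(0)\ne0$ for small $b$.

As $b\to0$, the small $t_j$ tend to $0$ and the large ones tend to $1$. Consider (4) with $\beta=0$.

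- If some cell is large, the form becomes positive definite on vectors supported on small cells, and negative definite on vectors supported on large cells.
- If all cells are small, it becomes positive definite on $\{\alpha_1=0\}$, and it is negative on nonzero constants.

In both cases the two subspaces are complementary, so the form is nonsingular. ∎

**Lemma 11.** *Suppose that the $x_j$ are distinct, some spike is sliding, and $\det B(0)\neq0$. Then the steady states are unstable for small $\varepsilon$.*

*Proof.* We describe a sliding spike at $x_1=0$. One at $L$ is treated in the same way.

Since $H'(0)=0$, we have $H'(x_1^\varepsilon+\varepsilon z)\to-\kappa\xi_1^\sigma\int_{-\infty}^zw^r<0$. Integrating (8) against $\chi_1$ shows that $A(0)^2/\varepsilon$ has a positive limit. Also $\varepsilon^2A''(0)=A(0)(1+o(1))$. Hence
$$a_\varepsilon:=\varepsilon^{3/2}A''(0)\to a>0 .$$

Take $\lambda=\varepsilon\Lambda$ with $\Lambda$ bounded, and put
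$$\vartheta=a_\varepsilon\chi_1e^{-x/\varepsilon},\qquad Y_1=\big(\varepsilon^{1/2}\chi_1A'+\vartheta,\ \varepsilon^{1/2}\chi_1H'\big).$$
The first component of $Y_1$ satisfies the Neumann condition. We have $T(\lambda)Y_1=(\rho_1-\varepsilon^{-1/2}\lambda Z_1,\mu_1)$, where
$$\rho_1=(\mathcal L-\lambda)\vartheta+\text{e.s.}=(pA^{p-1}H^{-q}-\lambda)\vartheta+\text{e.s.},$$
$$\mu_1=O(\varepsilon^{1/2})-\varepsilon^{1/2}H''(0)\delta_0-\varepsilon^{-1}v\vartheta .$$
Now $x_1^\varepsilon/\varepsilon\to\infty$ and $|H''(0)|\le C+C\varepsilon^{r/2-1}$, with $r>1$. Hence $\rho_1\to0$ uniformly and $\mu_1\to0$ in total variation.

Solve (9) with $\tilde J$ in place of $J$. Steps 1 and 2 of Proposition 8 apply as before. They give $c\to0$, and show that $d$ tends to $B(0)\eta$ plus a linear function of $(y_j)_{j\in J}$.

We also have $\phi(0)\to0$. This is because $(1+\lambda-\varepsilon^2\partial^2)\phi$ is bounded and tends to zero on $[0,R\varepsilon]$ for every $R$.

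Put $f=\phi-y_1\vartheta$. On the support of $\chi_1$ it satisfies $(\mathcal L-\lambda)f=u\psi+c_1Z_1+\text{e.s.}$ Test this equation with $\chi_1A'$, as in Step 3. There is now a boundary term $\varepsilon^2A''(0)f(0)$, and we get
$$c_1\,\varepsilon\!\int\chi_1^2A'^2=\varepsilon^{1/2}a_\varepsilon\big(\phi(0)-y_1a_\varepsilon\big)+O(\varepsilon).$$
Thus $\varepsilon^{-1/2}c_1\to-\hat\Lambda_1y_1$, where $\hat\Lambda_1=a^2/(\xi_1^{2\gamma}\int w'^2)>0$.

The eigenvalue conditions are $d=0$, together with $c_j+\Lambda y_j=0$ for $j\in J$ and $\varepsilon^{-1/2}c_j+\Lambda y_j=0$ for sliding $j$. Their determinant converges locally uniformly to
$$\det B(0)\ \Lambda^{|J|}\prod_{j\text{ sliding}}(\Lambda-\hat\Lambda_j).$$
Hurwitz's theorem gives an eigenvalue $\varepsilon(\hat\Lambda_1+o(1))$. ∎

### 5.3. Arbitrary steady states

**Lemma 12.** *A sequence of positive steady states with $\varepsilon\to0$, none of them unstable, has a subsequence that is a spike sequence.*

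*Proof.* **Step 1: normalization.** Let $M=\max H$, and replace $(A,H)$ by $(M^{-\gamma}A,M^{-1}H)$. This preserves the spectrum and replaces $\kappa$ by $\kappa_\varepsilon=\kappa M^{\sigma-1}$. By (6), we now have $e^{-L}\le H\le1$.

The functions $A$ are uniformly bounded. Otherwise, rescaling at a maximum, after even reflection at the endpoints, would give a nonzero, nonnegative, bounded solution of $f''+cf^p=0$ on $\mathbb R$ with $c>0$. Concavity rules this out. By the equation, $\varepsilon A'$ is bounded too.

Fix $a_0>0$ with $a_0^{p-1}e^{qL}\le3/4$. The set $\{A\ge a_0\}$ is nonempty, since $A^{p-1}H^{-q}\ge1$ at a maximum of $A$. Off this set $\varepsilon^2A''\ge A/4$, so $A$ decays exponentially on the scale $\varepsilon$.

For a large constant $R$, let $X_1,\dots,X_K$ be a maximal $2R\varepsilon$-separated subset of $\{A\ge a_0\}$. Then
$$A\le C\max_ie^{-|x-X_i|/(2\varepsilon)},\qquad\int A^a\asymp\varepsilon K\quad\text{for each }a>0.\tag{12}$$
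Integrating the equation for $H$ gives $\kappa_\varepsilon K\asymp1$.

**Step 2: positive eigenvalues of $\mathcal L$.** Let $\chi$ be the tent function of height $1$ and half-width $R\varepsilon$ centred at $X_i$. The quadratic form of $\mathcal L$ at $\chi A$ is
$$(p-1)\int\chi^2A^{p+1}H^{-q}-\varepsilon^2\int\chi'^2A^2\ge c\varepsilon-C\varepsilon/R,$$
with $c$ and $C$ independent of $R\ge1$. Fix $R$ large. These test functions have disjoint supports and squared $L^2$ norm $O(\varepsilon)$. So $\mathcal L$ has at least $K$ eigenvalues above a constant $c_0>0$.

**Step 3: $K$ is bounded.** We adapt Kahan's argument for nearly Hermitian matrices [8]. Fix a large $\Lambda>0$. Let $\mathcal X_1=L^2(dx/(\varepsilon K))$, and let $\mathcal X_2$ be $H^1(\Omega)$ with the form of $P_\Lambda$ as inner product. On $\mathcal X_1\oplus\mathcal X_2$ define
$$\mathcal R_0=\begin{pmatrix}(\Lambda-\mathcal L)^{-1}&0\\0&\tau P_\Lambda^{-1}\end{pmatrix},\qquad \mathcal N=\begin{pmatrix}0&(\Lambda-\mathcal L)^{-1}u\\-P_\Lambda^{-1}\varepsilon^{-1}v&0\end{pmatrix}.$$
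Problem (2) is equivalent to $(1+\mathcal N)(\phi,\psi)=(\Lambda-\lambda)\mathcal R_0(\phi,\psi)$. The operator $\mathcal R_0$ is self-adjoint and Hilbert–Schmidt, with uniformly bounded operator norm.

Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The reproducing kernel of $\mathcal X_2$ is at most $\coth L$ on the diagonal. So multiplication by $f$, as a map $\mathcal X_2\to\mathcal X_1$, has Hilbert–Schmidt norm at most $C\|f\|_{\mathcal X_1}$.

The operator $P_\Lambda^{-1}\varepsilon^{-1}v$ is the adjoint of multiplication by $Kv$. By (12) and $\kappa_\varepsilon K\asymp1$, both $u$ and $Kv$ are bounded in $\mathcal X_1$. Hence the two entries of $\mathcal N$ have Hilbert–Schmidt norms $O(1/\Lambda)$ and $O(1)$.

For large $\Lambda$ we therefore have $\|\mathcal N^2\|\le\frac12$. The operator $\mathcal R=(1+\mathcal N)^{-1}\mathcal R_0$ then satisfies $\|\mathcal R-\mathcal R_0\|_2\le C$, uniformly in $\varepsilon$.

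The nonzero eigenvalues $z_i$ of $\mathcal R$ are of the form $1/(\Lambda-\lambda)$, with $\lambda$ an eigenvalue of (2). By hypothesis, $|z_i|\le1/\Lambda$. Choose a Schur orthonormal system $f_i$ with $(\mathcal Rf_i,f_i)=z_i$, and put $D=\sum z_i(\cdot,f_i)f_i$. Lidskii's theorem [11] gives $\operatorname{tr}\mathcal R^2=\sum z_i^2$. Therefore
$$\|\mathcal R-D\|_2^2=\|\mathcal R\|_2^2-\sum|z_i|^2\le\|\mathcal R\|_2^2-\operatorname{Re}\operatorname{tr}\mathcal R^2=\tfrac12\|\mathcal R-\mathcal R^*\|_2^2\le2\|\mathcal R-\mathcal R_0\|_2^2 .$$
Thus $\|\mathcal R_0-D\|_2\le C$, while $\|D\|\le1/\Lambda$. Applying $\mathcal R_0-D$ to the $K$ eigenvectors from Step 2 gives
$$K\Big(\frac1{\Lambda-c_0}-\frac1\Lambda\Big)^2\le C.$$

**Step 4: the profiles.** Since $K$ is bounded, $\kappa_\varepsilon\asymp1$ and so $M\asymp1$. Undo the normalization, and pass to a subsequence along which $K$ is constant and $H$ and the $X_i$ converge.

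After even reflection at the endpoints, $A(X_i+\varepsilon\,\cdot)$ subconverges to a positive bounded solution of $f''-f+\xi^{-q}f^p=0$, where $\xi=\lim H(X_i)$. It is integrable by (12), so it is a translate of $\xi^\gamma w$. If $X_i$ is within $O(\varepsilon)$ of an endpoint, the limit is even about that endpoint and hence centred there.

Merge the $X_i$ that are $O(\varepsilon)$ apart, and recentre them. By (12), the result is a spike sequence. ∎

**Proof of Theorem 2.** Lemma 12 gives a spike sequence. By Lemma 9, the $x_j$ are distinct. If $L\notin\mathcal E$, Lemma 11 excludes sliding spikes. Theorem 1 then forces $k=0$, and Lemma 4 gives the list. ∎

## 6. Proof of Theorem 3

### Existence

We use a Lyapunov–Schmidt argument; compare [16] for interior spikes. Let $\mathbf z=((\xi_j)_{j\le N},(x_j)_{j\in J})$ vary in a small closed ball about its value $\mathbf z_0$ for the given pattern.

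Let $h_{\mathbf z}$ solve $h''=h$ off the $x_j$, with $h(x_j)=\xi_j$ and with $h'=0$ at an endpoint that has no spike. Put
$$\mathbf R(\mathbf z)=\Big(\big(-[h_{\mathbf z}']_j-e_j\xi_j^\sigma\big)_{j\le N},\ \big(\langle h_{\mathbf z}'\rangle_j\big)_{j\in J}\Big).$$
Then $\mathbf R(\mathbf z_0)=0$. The derivative in the direction $(\eta,y)$ is $Q(0)(\eta,\zeta)$ with its second block multiplied by $-\frac12$, where $\zeta_j=\xi_jt_jy_j$. It is invertible by Lemma 5(a).

Let $\mathcal F=\{f:\|f\|_\infty\le\sqrt\varepsilon,\ \operatorname{Lip}f\le C_1\}$. This is a compact convex subset of $C(\Omega)$. For $f\in\mathcal F$ put $H=h_{\mathbf z}+f$.

The function $A_0=\sum\chi_j\xi_j^\gamma w((\cdot-x_j)/\varepsilon)$ solves the activator equation up to a uniform error $o(1)$. The proof of Lemma 7 applies with $A_0$ in place of $A$, and with $Z_j=\varepsilon\chi_jA_0'$. The contraction principle therefore gives a Neumann solution $A=A_0+o(1)$ of
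$$\varepsilon^2A''-A+A_+^pH^{-q}=\sum_Jc_jZ_j,\qquad\int(A-A_0)Z_j=0 .$$
It depends continuously on $(\mathbf z,f)$. By comparison, it satisfies (7) with $|A|$ in place of $A$.

Define $\tilde H$ and $d$ by the weak Neumann problem
$$-\tilde H''+\tilde H=\kappa\varepsilon^{-1}A_+^rH^{-s}+\sum d_j\delta_{x_j},\qquad\tilde H(x_j)=\xi_j .$$
As in Step 1 of Proposition 8, $\tilde f=\tilde H-h_{\mathbf z}$ is $O(\varepsilon)$. Its Lipschitz constant is at most the mass of the source, which is $\sum e_j\xi_j^\sigma+o(1)$. So $\tilde f\in\mathcal F$ if $C_1$ is fixed large enough and $\varepsilon$ is small.

Let $I$ be as in Lemma 6, with $A_+^{p+1}$ in place of $A^{p+1}$. For $j\in J$ put
$$\omega_j=\tfrac q{p+1}\chi_jA_+^{p+1}H^{-q-1},\qquad \pi_j=\Big(\int\omega_j\tilde H'-\int\chi_j'I\Big)\Big/\int\omega_j .$$
By the parity rule, $(d,\pi)\to\mathbf R(\mathbf z)$ uniformly in $(\mathbf z,f)$.

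Take the ball small and then $\varepsilon$ small. The continuous map
$$(\mathbf z,f)\mapsto\big(\mathbf z-\mathbf R'(\mathbf z_0)^{-1}(d,\pi),\ \tilde f\,\big)$$
then sends its domain into itself. By Schauder's theorem it has a fixed point, at which $\tilde H=H$, $d=0$ and $\pi=0$.

Testing the equation for $A$ with $\chi_jA'$ gives $c_j\int\chi_jA'Z_j=\pi_j\int\omega_j=0$. Hence $c=0$, and $A>0$ by the maximum principle. Shrinking the ball as $\varepsilon\to0$ produces the required sequence.

### The exact count

We use the following result of Chi, Kong and Wei [2, Corollary 1 and Lemma 3.1].

> For $0<\alpha<1$, the function $1-\alpha G$ has exactly one zero, with multiplicity, in $\{\operatorname{Re}\lambda\ge0\}\setminus\{\nu\}$. For $\alpha>1$ and $r\ge(p-1)/2$, it has none.

When $k=0$, only the case $\alpha>1$ is needed. For $r=2$ with $p<5$, and for $r=p+1$, that case is an earlier theorem of Wei [15]; see also [16]. The zeros of $1-\alpha G$ are the eigenvalues of the rank-one perturbation of $\mathcal L_0$ studied there, by the Weinstein–Aronszajn formula [9].

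First let $\tau=0$. Then $B(\lambda)=B_*-\theta(\lambda)\operatorname{diag}(e_jt_j)$, with $B_*$ constant and positive definite. Let $\sigma_1,\dots,\sigma_N>0$ be the eigenvalues of $B_*$ relative to $\operatorname{diag}(e_jt_j)$. Up to a nonzero constant,
$$\det B(\lambda)=\prod_i\Big(1-\frac{\sigma+s}{\sigma_i+s}\,G(\lambda)\Big).$$
No $\sigma_i$ equals $\sigma$, and exactly $m=n_+(B(0))$ of them exceed it. So $\det B$ has exactly $m$ zeros in $\operatorname{Re}\lambda\ge0$.

The function $(\lambda-\nu)^N\det B(\lambda)$ is analytic, nonzero at $\nu$, and continuous in $\tau$. For small $\tau$ it therefore has at most $m$ zeros in a fixed closed half-disc that, by Lemma 9, contains all eigenvalues with $\operatorname{Re}\lambda\ge0$.

We now count those eigenvalues for small $\varepsilon$:

- None lies near $\nu$, by Lemma 9 with $N'=N$.
- At most $m$ stay away from $0$ and $\nu$, by (11) and Hurwitz's theorem.
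- Exactly $k-m$ tend to $0$, by Theorem 1. Here no $\Lambda_i$ vanishes, because $Q(0)$ is nonsingular.

So there are at most $k$, and Theorem 1 gives at least $k$.

Finally, if $k=0$ and the pattern is nondegenerate, then $Q(0)$ is negative definite, so $B(0)$ is nonsingular. ∎

**What remains open.** We have not decided the stability of degenerate patterns with $k=0$, or whether the set $\mathcal E$ can be removed from Theorem 2.
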